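\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{nota}[lemma]{Notation}
\newtheorem{defn}[lemma]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\SH}{\mathcal{SH}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\GW}{GW}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\fr}{fr}
\DeclareMathOperator{\ind}{ind}

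\title{Euler Characteristic of Symmetric Powers in Motivic Stable Cohomotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We determine the Euler characteristic of the symmetric powers of any smooth,
  projective family over a base $S$ of characteristic zero, as an endomorphism
  of the motivic sphere spectrum of $S$. Over a field, our formula reduces to
  that of Br\"oring-Viergever for curves and to the one predicted by
  Pajwani-P\'al in general. In families it has correction factors. For a ground
  field $k$ containing all roots of unity, we prove that a power structure
  computes these Euler characteristics in all families if and only if every
  prime $\ell$ has an $\ell^r$-th root in $k$ for all $r$. Over a finitely
  generated field, this already fails for symmetric squares, because of a
  family of Fermat curves.
\end{abstract}

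\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

A smooth, projective morphism $X\to S$ defines a dualisable object of the stable
motivic homotopy category $\SH(S)$. It therefore has an Euler characteristic
\[
  \chi(X/S)\in R(S):=\End_{\SH(S)}(1_S)
\]
in the \emph{motivic stable cohomotopy ring} of $S$. For $S=\Spec k$, this ring
is the Grothendieck-Witt ring $\GW(k)$ by a theorem of Morel \cite{Morel}, and
$\chi$ is the quadratic Euler characteristic \cite{HoyoisTrace}. Over a general
base, $\chi(X/S)$ determines the Euler characteristic of the family in every
theory represented by a motivic ring spectrum, such as Hermitian K-theory.

For a smooth, projective curve $C$ of genus $g$ over a field, the main theorem
of Br\"oring and Viergever \cite{BV} says that
\begin{equation}\label{eq:BV}
  \sum_{n\ge0}\chi(\Sym^nC/k)\,t^n
  =\bigl((1-t)(1-\langle-1\rangle t)\bigr)^{g-1}=(1-t)^{-\chi(C/k)},
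\end{equation}
where the last expression refers to the power structure on $\GW(k)$ of Pajwani
and P\'al \cite{PP}. We extend this to all dimensions and to families.

\begin{theorem}\label{thm:main}
  Let $k$ be a field of characteristic zero. For every quasi-projective
  $k$-scheme $S$ there is a power structure on $R(S)$, and for every vector
  bundle $V$ on $S$ there are classes $j_m(V)\in R(S)$, $m\ge2$, all compatible
  with base change, such that every smooth, projective $S$-scheme $X$ satisfies
  \begin{equation}\label{eq:main}
    \sum_{n\ge0}\chi(\Sym^n_SX/S)\,t^n
    =(1-t)^{-\chi(X/S)}\prod_{m\ge2}(1-t^m)^{-c_m(X/S)},
  \end{equation}
  where
  \[
    c_m(X/S)=\int_Xj_m(T_{X/S})\,d\chi\in R(S).
  \]
  If $S=\Spec k$, the power structure is that of Pajwani-P\'al and every
  $c_m(X/k)$ is zero.
\end{theorem}

\begin{rem}
  The integral is the pushforward of the product with the Euler class of
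  $T_{X/S}$. The class $j_m(V)$ is the ``number of free orbits'' in the
  $\Z/m$-equivariant degree of $1-\sigma$ on $V\otimes\bar\rho_m$, where
  $\sigma$ generates $\Z/m$ and $\bar\rho_m$ is the reduced regular
  representation; see Definition~\ref{def:power}. Although $\Sym^n_SX$ need not
  be smooth over $S$, we show that its Euler characteristic is defined.
\end{rem}

\begin{rem}
  For a curve over $k$, Theorem~\ref{thm:main} is \eqref{eq:BV} in
  characteristic zero, the case to which \cite{BV} reduces all others. We do not
  treat families in characteristic $p$ in full: there, our construction and the
  proof of \eqref{eq:main} work only modulo $t^p$.
\end{rem}

One would like to know whether the factors with $m\ge2$ can be removed, perhaps
by choosing another power structure. The answer depends on the arithmetic of $k$.

\begin{theorem}\label{thm:criterion}
  Let $k$ be a field of characteristic zero.
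  \begin{enumerate}
  \item If $k$ contains all roots of unity, the following are equivalent.
    \begin{enumerate}
    \item Every prime $\ell$ is an $\ell^r$-th power in $k$ for every $r\ge1$.
    \item For every quasi-projective $k$-scheme $S$ and every smooth, projective
      $S$-scheme $X$, we have
      \[
        \sum_{n\ge0}\chi(\Sym^n_SX/S)\,t^n=(1-t)^{-\chi(X/S)}.
      \]
    \item For every smooth, quasi-projective $S$, some power structure on $R(S)$
      makes this formula true for all smooth, projective curves and all finite
      \'etale schemes over $S$.
    \end{enumerate}
  \item If $k$ is finitely generated over $\Q$, there are a smooth $k$-variety
    $S$, a smooth, projective curve $C$ over $S$, and finite \'etale $S$-schemes
    $A,A'$ with
    \[
      \chi((C\sqcup A)/S)=\chi(A'/S),\qquad
      \chi(\Sym^2_S(C\sqcup A)/S)\ne\chi(\Sym^2_SA'/S).
    \]
  \end{enumerate}
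\end{theorem}

In particular, the identity between the outer terms of \eqref{eq:BV} holds in
every family over $\overline\Q$ or $\mathbb{C}$, and fails in some family over
every number field.

To prove Theorem~\ref{thm:main}, we express the Euler characteristic of a free
quotient through equivariant traces, using the motivic tom Dieck splitting of
Gepner and Heller \cite{GH}. On $X^n$ these traces are norms of traces of cyclic
shifts, which localise to the diagonal. The primes in
Theorem~\ref{thm:criterion} arise as the values at $1$ of cyclotomic polynomials.
We detect the correction terms using \'etale realisation and the Segal
conjecture. Several ideas come from topology. Our power structure is a motivic
version of Segal's operations in stable cohomotopy \cite{Segal}, the product
\eqref{eq:main} is modelled on Dold's work on iterated maps \cite{Dold}, and the
equivariant trace of a cyclic shift is a Fuller trace in the sense of Malkiewich
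and Ponto \cite{MP}.

The earlier work closest to ours concerns $S=\Spec k$. Pajwani and P\'al
\cite{PP} proved the formula in (b) in dimension zero, and Pajwani, Rohrbach and
Viergever \cite{PRV} proved it for a class containing all cellular varieties. We
use both results for the last sentence of Theorem~\ref{thm:main}. Br\"oring
\cite{Broering} treated second and third symmetric powers. P\'al
\cite[Theorem~1.15]{Pal} proved the formula for all varieties over fields
containing $\overline\Q$, using intersection cohomology. Work in progress of
Pepin Lehalleur and Taelman on higher dimensions is announced in \cite{BV}.
Bejleri and McKean \cite{BM} conjectured that over a field the kernel of the
Euler characteristic is stable under symmetric powers.
Theorem~\ref{thm:criterion}(2) shows that this does not extend to a general base.

\subsection*{Notation and Conventions}
The field $k$ has characteristic zero and all schemes are quasi-projective over
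$k$. We fix a base $S$, form products and symmetric powers over $S$, and
abbreviate $\chi(X/S)$ to $\chi(X)$. Groups acting on schemes are finite and act
trivially on $S$. We write $\Sigma_n$ for the symmetric group and $G_g$ for the
centraliser of $g\in G$.

For a $G$-scheme $Y$, let $\SH^G(Y)$ be the equivariant stable motivic homotopy
category, with its six operations \cite{HoyoisSix}, and put $R_G(Y)=\End(1_Y)$.
If the action is free, then $\SH^G(Y)=\SH(Y/G)$. For $p\colon Y\to S$ smooth, put
$Y_+=p_\sharp1_Y$. Then, with morphisms taken in $\SH^G(S)$,
\[
  R_G(Y)=[Y_+,1],\qquad\text{and we set}\qquad P_G(Y):=[1,Y_+].
\]
A trivial group is omitted from the notation, and so is inflation along a
surjection of groups. We write $E_nG$ for the free locus in the sum of $n$ copies
of the regular representation, and $B_nG=E_nG/G$.

As in \cite{BV}, a \emph{power structure} on a ring $R$ is given by a group
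homomorphism $R\to1+tR[[t]]$, written $x\mapsto(1-t)^{-x}=1+xt+\cdots$, which
sends $1$ to $\sum t^n$. Substituting $t^m$ for $t$ defines $(1-t^m)^{-x}$.

\section{Equivariant Euler Characteristic}

\begin{defn}
  A $G$-scheme $p\colon Y\to S$ is \emph{dualisable} if $M(Y):=p_!1_Y$ is
  dualisable in $\SH^G(S)$. A proper equivariant endomorphism $f$ then has a
  trace $\tr^G(f|Y)\in R_G(S)$, and we put $\chi^G(Y)=\tr^G(\mathrm{id}|Y)$.

  If $Y$ is also smooth, applying $p_!$ to the unit $1_Y\to p^*p_\sharp1_Y$ gives
  a map $M(Y)\to M(Y)\otimes Y_+$. Let $e_Y\in P_G(Y)$ be its partial trace over
  $M(Y)$. For $a\in R_G(Y)$, put
  \[
    \int_Ya\,d\chi:=a\circ e_Y=\tr(p_!a).
  \]
\end{defn}

A smooth, projective $Y$ is dualisable, and $M(Y)$ has dual $Y_+$
\cite{HoyoisSix}. Its traces can thus be computed on $Y_+$, and are invariant
under $\A^1$-homotopy.

For a finite \'etale map $\rho\colon Z\to B$ of smooth $G$-schemes we have
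$\rho_\sharp\simeq\rho_*$, so the unit $1_B\to\rho_*1_Z$ gives a \emph{transfer}
$B_+\to Z_+$. Transfers are compatible with composition, products and base
change. The composite $B_+\to Z_+\to1$ is the Euler characteristic of $Z$ over
$B$, which we denote by $[Z]\in R_G(B)$. Transfer along $G/H\times S\to S$ gives
$\ind_H^G\colon R_H(S)\to R_G(S)$.

\begin{rem}\label{rem:additive}
  We use two rules for traces of a central element $g\in G$. First, they are
  additive along a stratification with $G$-stable dualisable strata. This follows
  from the localisation sequence and additivity of traces \cite{GPS}.

  Second, suppose that $Y$ maps to a finite $G$-set $\Pi$, and that each fibre
  $Y_\pi$ is dualisable for the stabiliser $G_\pi$. Then $Y$ is dualisable and
  \[
    \tr^G(g|Y)=\sum_{\pi\in\Pi^g/G}\ind_{G_\pi}^G\tr^{G_\pi}(g|Y_\pi).
  \]
  Indeed, $M(Y)^\vee\otimes M(Y)$ is a pushforward from $\Pi\times\Pi$. The class
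  of $g$ lies in the summand over the graph of $g$, while evaluation factors
  through the summand over the diagonal, where it is the transfer of the
  evaluations on the fibres.
\end{rem}

\begin{nota}
  An automorphism $u$ of an equivariant vector bundle $V$ on $Y$ acts on the
  invertible object $\Th(V)\in\SH^G(Y)$ by a unit
  $\langle V,u\rangle\in R_G(Y)$. This is multiplicative under composition and
  direct sums. For a trivial line bundle it is the usual $\langle u\rangle$.
\end{nota}

The next statement is the equivariant form of Hoyois' trace formula
\cite{HoyoisTrace} and of the motivic Gauss-Bonnet formula \cite{LR,DJK}. We
write $e(V)\colon1\to\Th(V)$ for the zero section.

\begin{prop}\label{prop:fixed}
  Let $p\colon Y\to S$ be a smooth, projective $G$-scheme. Then
  $\int_Ya\,d\chi=p_*(a\cdot e(T_Y))$. If $f$ is an equivariant endomorphism
  whose fixed scheme $F$ is smooth over $S$, and $1-df$ is invertible on the
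  normal bundle $\mathcal N$ of $F$, then
  \[
    \tr^G(f|Y)=\int_F\langle\mathcal N,1-df\rangle\,d\chi.
  \]
\end{prop}

\begin{proof}
  For a virtual equivariant bundle $v$, put $h^v(Y)=[1_Y,\Th(v)]$. These groups
  have Gysin maps along projective morphisms of smooth $S$-schemes, which satisfy
  functoriality, transverse base change and the projection formula; see
  \cite{DJK} and, equivariantly, \cite[Section~8]{KR}. For a closed immersion,
  the Gysin map is induced by homotopy purity.

  Duality identifies $[Y_+,Y_+]$ with $h^{\mathrm{pr}_2^*T_Y}(Y\times Y)$. It
  takes the identity to $\Delta_*1$ and the trace to $p_*\Delta^*$. Since
  $\Delta^*\Delta_*a=a\cdot e(T_Y)$, the first formula follows. We also get
  $\tr^G(f|Y)=p_*(f,\mathrm{id})^*\Delta_*1$.

  The preimage of the diagonal under $(f,\mathrm{id})$ is $i\colon F\to Y$, and
  the induced map of normal bundles is $1-df\colon\mathcal N\to T_Y|_F$. Its
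  image is a complement to $T_F$, so it is the map
  $(0,1-df)\colon\mathcal N\to T_F\oplus\mathcal N$. Naturality of purity for
  maps of closed pairs gives
  \[
    (f,\mathrm{id})^*\Delta_*1
    =i_*\bigl(e(T_F)\cdot\langle\mathcal N,1-df\rangle\bigr).
  \]
  Now apply $p_*$ and the first formula for $F$.
\end{proof}

We need the following results of Gepner and Heller. For $H\subset G$, write
$W=N_G(H)/H$.

\begin{theorem}[{\cite[Theorem~1.1 and Sections~4, 6, 7]{GH}}]\label{thm:GH}
  Let $Y$ be a smooth $G$-scheme over $S$.
  \begin{enumerate}
  \item There is an equivalence in $\SH(S)$, the tom Dieck splitting,
    \[
      \bigoplus_{(H)}\operatorname*{colim}_n\,\bigl((Y^H\times E_nW)/W\bigr)_+
      \longrightarrow(Y_+)^G,
    \]
    where the sum runs over conjugacy classes of subgroups. On the summand of $H$
    it is the Adams map, adjoint to the transfer along the $W$-torsor, followed
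    by inflation to $N_G(H)$ and induction to $G$.
  \item The functor $(-)^G$ commutes with colimits, and with $p^*$ and $p_\sharp$
    for smooth maps $p$ of bases. Hence it satisfies the projection formula
    $E^G\otimes F\simeq(E\otimes F)^G$ for $F\in\SH(S)$.
  \item For $H$ normal, there is a symmetric monoidal functor
    $\Phi^H\colon\SH^G(S)\to\SH^{G/H}(S)$ with $\Phi^H(Y_+)=Y^H_+$.
  \end{enumerate}
\end{theorem}

The splitting allows us to compute with equivariant classes as if they were
finite $G$-sets.

\begin{defn}
  A \emph{weighted cover} over a smooth $G$-scheme $Y$ consists of a smooth
  $S$-scheme $B$ with trivial action, a class $\tau\in P(B)$, a $G$-scheme $Z$
  finite \'etale over $B$, and an equivariant $S$-map $Z\to Y$. Its class
  $\{B,\tau,Z\}\in P_G(Y)$ is the composite $1\to B_+\to Z_+\to Y_+$.
\end{defn}

For $Y=S$ this class is $[Z]\circ\tau\in R_G(S)$. If $Y'\to Y$ is finite \'etale,
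the properties of transfers give
\begin{equation}\label{eq:pullback}
  [Y']\circ\{B,\tau,Z\}=\{B,\tau,Z\times_YY'\}\in R_G(S).
\end{equation}

\begin{lemma}\label{lem:fr}
  Every element of $P_G(Y)$ is the class of a weighted cover. Writing
  $Z^{\mathrm{free}}$ for the free locus, the rule
  \[
    \fr\colon R_G(S)\to R(S),\qquad
    \{B,\tau,Z\}\mapsto\{B,\tau,Z^{\mathrm{free}}/G\}
  \]
  is a well-defined additive map. It is unchanged by induction and by
  automorphisms of $G$, is multiplicative on external products, and kills classes
  inflated from a proper quotient of $G$. It commutes with base change, and with
  $\int_X-\,d\chi$ for $X$ smooth and projective with trivial action.
\end{lemma}

\begin{proof}
  The unit is compact. Thus an element of the $H$-summand in
  Theorem~\ref{thm:GH}(1) comes from some $\tau\in P(\tilde B/W)$, with
  $\tilde B$ a smooth free $W$-scheme over $Y^H$. Its image in $P_G(Y)$ is
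  $\{\tilde B/W,\tau,G\times_{N_G(H)}\tilde B\}$. Sums are realised by disjoint
  unions, which proves the first claim.

  Given $(B,\tau,Z)$, let $Z_H\subset Z$ be the open and closed locus with
  stabiliser $H$. Then $Z=\coprod_{(H)}G\times_{N_G(H)}Z_H$. Factoring the
  transfer through $Z/G$, we see that the $H$-component of $\{B,\tau,Z\}$ is
  represented by the transfer of $\tau$ to $Z_H/W$. So $\fr$ is the projection to
  the summand $H=1$, followed by the map induced by $(B_nG)_+\to1$. In
  particular, it is well defined.

  The remaining claims can be read off from weighted covers. Induction replaces
  $Z$ by $G\times_HZ$, the free locus of an external product is the product of
  the free loci, and a properly inflated cover has no free points. For the last
  claim, if $(B,\tau,Z)$ is a weighted cover over the base $p\colon X\to S$, its
  integral is $\{B,p_\sharp(\tau)\circ e_X,Z\}$.
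\end{proof}

Over a field, the weights are unnecessary.

\begin{lemma}\label{lem:field}
  If $S=\Spec k$, then $P_G(Y)$ is generated by the classes $\{S,1,A\}$ of finite
  \'etale $G$-schemes $A$ over $k$ with an equivariant map to $Y$.
\end{lemma}

\begin{proof}
  By Lemma~\ref{lem:fr} and base change for transfers, we may take $G=1$. By
  Garkusha and Panin \cite[Section~11]{GP}, the group $P(Y)$ is generated by
  framed correspondences supported at one closed point $z\in\A^n$. Such a
  correspondence consists of an \'etale neighbourhood $U$ of $z$, a map
  $U\to\A^n$ vanishing only at $z$, and a map $g\colon U\to Y$.

  Refining $U$, we may assume that it is a $k(z)$-scheme and that $g$ lands in an
  open subset $Y'\subset Y_{k(z)}$ with an \'etale map $x\colon Y'\to\A^d_{k(z)}$
  whose only zero is $g(z)$. Pull $Y'$ back along $(u,s)\mapsto s\cdot x(g(u))$.
  The result is an \'etale neighbourhood of $z\times\A^1$ in $U\times\A^1$, and
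  gives a homotopy from $g$ to the constant map $U\to z\to Y$. So our class comes
  from $P(z)=\GW(k(z))$.

  The class of a finite \'etale algebra in $\GW$ is its trace form
  \cite{HoyoisTrace}. The trace forms $\langle1\rangle$ and
  $\langle2\rangle+\langle2a\rangle$ generate $\GW$, as one sees by first taking
  $a=2$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We first construct the power structure. The norm functors of Bachmann and Hoyois
\cite{BH} were extended to stacks by Bachmann \cite[Section~3]{BachmannMackey}.
Pullback and norm along
\[
  [B/H]\longleftarrow[(B^n\times\{1,\dots,n\})/(H\wr\Sigma_n)]
  \longrightarrow[B^n/(H\wr\Sigma_n)]
\]
give symmetric monoidal functors $N_n\colon\SH^H(B)\to\SH^{H\wr\Sigma_n}(B^n)$.
They preserve sifted colimits, commute with base change and inflation, and send
$Y_+$ to $Y^n_+$, naturally in $Y$. Checking on these generators, they also
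commute with $p_\sharp$ for smooth $p$. The restriction of $N_n$ to
$(H\wr\Sigma_i)\times(H\wr\Sigma_{n-i})$ is $N_i\boxtimes N_{n-i}$. Since $N_n$
preserves traces, it sends $[Z]\colon B_+\to1$ to $[Z^n]\colon B^n_+\to1$.

\begin{defn}\label{def:power}
  For $x\in R(S)$, we have $N_n(x)\in R_{\Sigma_n}(S)$, and we put
  \[
    \beta(x;t)=\sum_{n\ge0}\fr(N_nx)\,t^n,\qquad
    (1-t)^{-x}=\prod_{i\ge0}\beta(x;t^{2^i}).
  \]
  For a vector bundle $V$ on $S$ and $m\ge2$, we put
  $j_m(V)=\fr\langle V\otimes\bar\rho_m,1-\sigma\rangle$, where the group is
  $\Z/m$.
\end{defn}

\begin{lemma}\label{lem:power}
  This defines a power structure on $R(S)$. Moreover, for every group $H$ and
  every $x\in R_H(S)$, we have
  \[
    \sum_{n\ge0}\fr(N_nx)\,t^n=\beta(\fr x;t).
  \]
\end{lemma}

\begin{proof}
  The map $x+y$ factors through $(x,y)\colon1\to(S\sqcup S)_+$. The functor $N_n$
  sends the target to $\bigoplus_i(\Sigma_n/(\Sigma_i\times\Sigma_{n-i}))_+$. A
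  map from $1$ to the $i$-th summand corresponds to an element of
  $R_{\Sigma_i\times\Sigma_{n-i}}(S)$, obtained by restricting and projecting to
  the trivial coset. Hence
  \[
    N_n(x+y)=\sum_{i=0}^n\ind_{\Sigma_i\times\Sigma_{n-i}}^{\Sigma_n}
    (N_ix\boxtimes N_{n-i}y).
  \]
  Lemma~\ref{lem:fr} now gives $\beta(x+y;t)=\beta(x;t)\beta(y;t)$. Also
  $\beta(x;t)=1+xt+\cdots$ and $\beta(1;t)=1+t$, which proves the first claim.

  For the second, write $x=\{B,\tau,Z\}$, and write
  $N_n\tau\in P_{\Sigma_n}(B^n)$ as $\{B',\tau',Z'\}$. By \eqref{eq:pullback},
  \begin{align*}
    N_nx&=\{B',\tau',Z'\times_{B^n}Z^n\},\\
    N_n(\fr x)&=\{B',\tau',Z'\times_{B^n}(Z^{\mathrm{free}}/H)^n\}.
  \end{align*}
  A point of the first cover is free for $H\wr\Sigma_n$ exactly when it is free
  for $H^n$ and its image in the second cover is free for $\Sigma_n$. So $\fr$
  takes the same value on both.
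\end{proof}

Next we compute Euler characteristics of free quotients. In this section we only
need the case $H=G$ of the following lemma.

\begin{lemma}\label{lem:quotient}
  Let $U$ be a smooth, dualisable $G$-scheme with free action.
  \begin{enumerate}
  \item The scheme $U/G$ is dualisable.
  \item Let $H\subset G$ be a normal subgroup such that the $G/H$-scheme $U/H$ is
    dualisable. There is a weighted cover $(B,\tau,Z)$, with $G$ acting freely on
    $Z$, such that
    \[
      \{B,\tau,Z/H\}=\chi^{G/H}(U/H),\qquad
      \{B,\tau,Z\}=\sum_h\ind_{G_h}^G\tr^{G_h}(h|U).
    \]
    Here $h$ runs over the $G$-conjugacy classes in $H$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $p$ and $\bar p$ be the structure maps of $U$ and $U/G$, and let
  $F\in\SH(S)$. Since $\SH^G(U)=\SH(U/G)$, we have
  \[
    \underline{\mathrm{Hom}}(M(U/G),F)=\bar p_*\bar p^!F=(p_*p^!F)^G
    =(M(U)^\vee\otimes F)^G.
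  \]
  By the projection formula, this is
  $\underline{\mathrm{Hom}}(M(U/G),1)\otimes F$. This proves (1).

  For (2), let $\rho\colon U\to V=U/H$ be the quotient map. Write
  $e_V\in P_{G/H}(V)$ as $\{B,\tau,Z'\}$ and put $Z=Z'\times_VU$. This is free,
  and $Z/H=Z'$ gives the first formula. By \eqref{eq:pullback}, we have
  $\{B,\tau,Z\}=\int_V[U]\,d\chi$. This is the trace of the composite
  \[
    M(V)\xrightarrow{\rho^*}M(U)\xrightarrow{\rho_*}M(V)
  \]
  of pullback and transfer in $\SH^G(S)$, and hence also the trace of
  $\rho^*\rho_*$ on $M(U)$.

  Now $U\times_VU=H\times U$, where $G$ acts on $H$ by conjugation. By base
  change, $\rho^*\rho_*$ is pullback along the action map $H\times U\to U$
  followed by transfer along the projection. Decomposing $H$ into orbits, it is
  the sum over $h$ of the transfers from $G_h$ to $G$ of the endomorphisms $h^*$.
  The trace commutes with these transfers, because it is induced by the
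  $G$-equivariant map $M(U)^\vee\otimes M(U)\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, formula \eqref{eq:main}]
  Let $\Conf_n\subset X^n$ be the locus of distinct points. Filter $X^n$ by the
  number of distinct coordinates. The strata are disjoint unions of configuration
  spaces $\Conf_\pi$, indexed by the set partitions $\pi$ of $\{1,\dots,n\}$. By
  Remark~\ref{rem:additive} and induction on $n$, the $\Sigma_n$-scheme $\Conf_n$
  is dualisable. By Lemma~\ref{lem:quotient}(1), so is its quotient by any
  subgroup. We first compute
  \[
    Q(t)=\sum_{n\ge0}\chi(\Conf_n/\Sigma_n)\,t^n.
  \]
  With $G=\Sigma_n$, Lemmas~\ref{lem:quotient} and~\ref{lem:fr} give
  \begin{equation}\label{eq:conf}
    \chi(\Conf_n/\Sigma_n)=\sum_{(g)}\fr\tr^{G_g}(g|\Conf_n).
  \end{equation}

  We claim that $\Conf_n$ may be replaced by $X^n$ on the right. By
  Remark~\ref{rem:additive}, the two traces differ by terms induced from the
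  traces on $\Conf_\pi$, where $\pi$ is $g$-stable and not discrete. Consider the
  $g$-equivariant map from $\{1,\dots,n\}$ to the set of blocks of $\pi$. As it
  is not injective, one of two things happens.
  \begin{itemize}
  \item Some cycle of $g$ maps onto a shorter orbit, of length $d$. Take the
    permutation which is $g^d$ on this cycle and the identity elsewhere.
  \item Two cycles map bijectively onto the same orbit. Take the permutation
    exchanging them over that orbit.
  \end{itemize}
  In both cases we find a nontrivial element of $G_g$ that preserves each block,
  and so acts trivially on $\Conf_\pi$. The trace on $\Conf_\pi$ is therefore
  inflated from a proper quotient of the stabiliser of $\pi$, and $\fr$ kills it.
  This proves the claim.

  Let $\Z/m$ act on $X^m$ by the cyclic shift $\sigma$, and put
  $x_m=\tr^{\Z/m}(\sigma|X^m)$. If $g$ has $n_m$ cycles of length $m$, then
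  $G_g=\prod_m(\Z/m)\wr\Sigma_{n_m}$ acts on $X^n=\prod_m(X^m)^{n_m}$, and $g$ is
  the product of the shifts. Since norms preserve traces, $\tr^{G_g}(g|X^n)$ is
  the external product of the classes $N_{n_m}(x_m)$. Summing \eqref{eq:conf}
  over $n$ and using Lemma~\ref{lem:power}, we get
  \begin{equation}\label{eq:Q}
    Q(t)=\prod_{m\ge1}\beta(\fr x_m;t^m).
  \end{equation}
  Here $\fr x_1=\chi(X)$. For $m\ge2$, the fixed scheme of $\sigma$ is the
  diagonal, with normal bundle $T_{X/S}\otimes\bar\rho_m$.
  Proposition~\ref{prop:fixed} and Lemma~\ref{lem:fr} give $\fr x_m=c_m(X/S)$.

  It remains to pass to symmetric powers, which we do as in \cite{VW}. In
  characteristic zero, forming the quotient by a finite group commutes with
  passing to invariant locally closed subschemes. Hence $\coprod_n\Sym^nX$ is
  stratified by spaces of unordered configurations with labels in $\Z_{>0}$.
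  These are quotients of the $\Conf_s$ by Young subgroups, so $\Sym^nX$ is
  dualisable. Likewise, $\coprod_{a,b}(\Conf_a/\Sigma_a)\times\Sym^bX$ is
  stratified by spaces of configurations with nonzero labels
  $(\epsilon,i)\in\{0,1\}\times\Z_{\ge0}$. The bijection
  $(\epsilon,i)\mapsto\epsilon+2i$ matches the strata. So the left side $D(t)$ of
  \eqref{eq:main} satisfies $D(t)=Q(t)D(t^2)$. Thus $D(t)=\prod_iQ(t^{2^i})$, and
  \eqref{eq:main} follows from \eqref{eq:Q}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, the case $S=\Spec k$]
  We have $j_m(0)=\fr(1)=0$. So \eqref{eq:main} gives
  $(1-t)^{-[A]}=\sum_n[\Sym^nA]t^n$ for $A$ finite \'etale. The power structure
  of Pajwani-P\'al has the same property \cite[Theorem~4.1]{PP}. The classes
  $[A]$ generate $\GW(k)$, so the two power structures agree.

  We may assume that $X$ has pure dimension $d$. Put
  $\epsilon=j_m(k^d)\in\GW(k)$. By Lemma~\ref{lem:field}, the class $e_X$ is a
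  combination of finite \'etale $k$-schemes mapping to $X$. The tangent bundle is
  trivial on these, so
  \[
    c_m(X/k)=\epsilon\cdot\chi(X).
  \]
  For $X=\PP^d$, the left side of \eqref{eq:main} is $(1-t)^{-\chi(X)}$ by
  \cite{PRV}. The exponents in \eqref{eq:main} are determined by the product, so
  $\epsilon\cdot\chi(\PP^d)=0$. Thus $\epsilon$ has rank zero, and it annihilates
  the hyperbolic form $\mathbb H$. If $d$ is even, then
  $\chi(\PP^d)=1+\frac d2\mathbb H$ and hence $\epsilon=0$. If $d$ is odd, then
  $\chi(X)$ is a multiple of $\mathbb H$ by \cite[Corollary~8.7]{LR}. In both
  cases $c_m(X/k)=0$.
\end{proof}

\begin{rem}
  Smooth, projective varieties generate $K_0(\mathrm{Var}_k)$ as a group. So over
  $k$ itself, the formula $\sum_n\chi(\Sym^nX)t^n=(1-t)^{-\chi(X)}$ follows for
  every quasi-projective $X$, with $\chi$ the compactly supported Euler
  characteristic.
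\end{rem}

\section{Compatibility with power structures in families}

We now prove Theorem~\ref{thm:criterion}. The first two statements simplify the
correction terms when $k$ contains all roots of unity. Let $k_0$ be the algebraic
closure of $\Q$ in $k$.

\begin{lemma}\label{lem:squarezero}
  Suppose that $k$ contains all roots of unity. Let $V,V'$ be $G$-equivariant
  vector bundles on a scheme $X$ with trivial action. Then
  \[
    (\langle V,u\rangle-1)(\langle V',u'\rangle-1)=0
    \qquad\text{for all }u,u'\in k_0^\times.
  \]
  The map $u\mapsto\langle V,u\rangle-1$ is a homomorphism
  $k_0^\times\to R_G(X)$, and it is killed by a positive integer.
\end{lemma}

\begin{proof}
  Let $z$ be the coordinate on $\Gm$, which we point at $1$. The class
  $\langle V,z\rangle-1\in R_G(X\times\Gm)$ defines a map $s_V\colon\Gm\to1$ in
  $\SH^G(X)$. We have $\langle V,u\rangle-1=s_V\circ[u]$, where
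  $[u]\colon1\to\Gm$ is given by $u$.

  The map $s_V$ is torsion. Indeed, by Theorem~\ref{thm:GH}(1) it lies in a
  finite sum of groups $\operatorname{colim}_n[\Gm,(B_nW)_+]$, formed in
  $\SH(X)$. As $-1$ is a square, $\SH(X)_\Q$ is the category of rational motives
  \cite[Theorem~16.2.13]{CD}. There, \'etale descent gives
  $\operatorname{colim}_n(B_nW)_+\simeq1$. So each group is rationally
  $H^{-1}(X,\Q(-1))$. Motivic cohomology in negative weight vanishes for smooth
  schemes, and hence for $X$ by cdh descent and resolution of singularities.

  The product in the statement is $(s_V\otimes s_{V'})\circ([u]\otimes[u'])$, and
  $[u]\otimes[u']$ comes from the group
  $[1,\Gm^{\wedge2}]_{\SH(k_0)}=K_2^{MW}(k_0)$ \cite{Morel}. The field $k_0$ is
  algebraic over $\Q(\mu_\infty)$, so its Brauer group vanishes by class field
  theory. Hence the square of the fundamental ideal of its Witt ring is zero, and
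  $K_2^{MW}(k_0)=K_2^M(k_0)$. This group is divisible, since
  $K_2^M(k_0)/n\cong\mathrm{Br}(k_0)[n]$ by Tate \cite{Tate}. A torsion map
  composed with a divisible one is zero, which gives the displayed identity.
  Additivity in $u$ follows from it, because
  $\langle V,uu'\rangle=\langle V,u\rangle\langle V,u'\rangle$.
\end{proof}

\begin{prop}\label{prop:linear}
  Suppose that $k$ contains all roots of unity. Let $X$ be smooth and projective
  over $S$, let $m\ge2$, and let $\psi$ be a faithful character of $\Z/m$. Define
  a homomorphism
  \[
    \theta_m\colon k_0^\times\to R(S),\qquad
    \theta_m(u)=\fr\int_X\bigl(\langle T_{X/S}\otimes\psi,u\rangle-1\bigr)\,d\chi.
  \]
  If $m$ is not a prime power, then $c_m(X/S)=0$. If $m$ is a power of the prime
  $\ell$, then $c_m(X/S)=\theta_m(\ell)$, and $\theta_m$ is killed by a power of
  $\ell$.
\end{prop}

\begin{proof}
  Write $T=T_{X/S}$ and $\zeta=\psi(\sigma)$. Since
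  $\bar\rho_m=\bigoplus_{a=1}^{m-1}\psi^a$, Lemma~\ref{lem:squarezero} gives
  \[
    \langle T\otimes\bar\rho_m,1-\sigma\rangle
    =1+\sum_{a=1}^{m-1}\bigl(\langle T\otimes\psi^a,1-\zeta^a\rangle-1\bigr).
  \]
  The map $\fr$ kills $1$ and the terms with $\gcd(a,m)>1$, as these are
  inflated. In the other terms, an automorphism of $\Z/m$ turns $\psi^a$ into
  $\psi$ and leaves the scalar $1-\zeta^a$ unchanged. Therefore
  \[
    c_m(X/S)=\theta_m\Bigl(\prod_{a\in(\Z/m)^\times}(1-\zeta^a)\Bigr).
  \]
  The product is $\ell$ if $m$ is a power of $\ell$, and is $1$ if $m$ is not a
  prime power.

  Now let $m$ be a power of $\ell$. Some positive integer kills $\theta_m$, so it
  suffices to show that each $\theta_m(u)$ vanishes in $R(S)[1/\ell]$. An
  automorphism of a vector bundle $V$ fixes the zero section, so
  \begin{equation}\label{eq:zerosection}
    (\langle V,u\rangle-1)\cdot e(V)=0.
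  \end{equation}
  By the cofibre sequence $(V\smallsetminus0)_+\to1\to\Th(V)$, the class
  $\langle V,u\rangle-1$ lifts to $(V\smallsetminus0)_+$. For $V=T\otimes\psi$,
  the action on $V\smallsetminus0$ is free. So Lemma~\ref{lem:fr} gives
  \[
    \int_X\bigl(\langle T\otimes\psi,u\rangle-1\bigr)\,d\chi=\{B,\tau,Z\}
  \]
  with $Z$ free. Transferring $\tau$, we may assume that $Z\to B$ is a
  $\Z/m$-torsor. Then $\theta_m(u)=[B]\circ\tau$, where $[B]=1\in R(B)$.

  Forget the action, and let $b=[Z]\in R(B)$. By Proposition~\ref{prop:fixed} and
  \eqref{eq:zerosection} for $V=T$, the integral becomes zero. Thus
  $b\circ\tau=0$. At every point of $B$, the class $b$ restricts to a form of
  rank $m$. The residue field contains $\sqrt{-1}$, so its classes of rank zero
  are nilpotent. Restriction to points is conservative
  \cite[Proposition~B.3]{BH}, so $b$ is a unit in $R(B)[1/\ell]$. As $b^2=mb$, we
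  have $b=m$ in that ring. Hence $m\theta_m(u)=0$ in $R(S)[1/\ell]$.
\end{proof}

For the converse, we need a way to tell classes in $R(B_nG)$ apart.

\begin{nota}
  Suppose that $k$ is not formally real, and fix $\gamma\in\Gal(\bar k/k)$. Let
  $G$ be an abelian $\ell$-group and $A$ a finite \'etale $G$-scheme over $k$.
  Choose representatives $x_i$ of the free orbits in $A(\bar k)$, write
  $\gamma x_i=g_ix_{i'}$ with $g_i\in G$, and put
  \[
    \delta_G(A)=\prod_ig_i\in G.
  \]
  This does not depend on the representatives. It is unchanged by induction from
  a subgroup. If $A$ is free, then $\delta_{G/H}(A/H)$ is the image of
  $\delta_G(A)$ in $G/H$.
\end{nota}

\begin{lemma}\label{lem:segal}
  Suppose that $[A],[A']\in R_G(k)$ have the same image in
  $R_G(E_nG)=R(B_nG)$ for every $n$. Then
  $\delta_{G/H}(A^H)=\delta_{G/H}(A'^H)$ for every subgroup $H$.
\end{lemma}

\begin{proof}
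  Replace $k$ by the fixed field of $\gamma$, which has cohomological dimension
  at most one. Let $\Gamma$ be a finite quotient of its Galois group through
  which the actions on $A(\bar k)$ and $A'(\bar k)$ factor. The difference of
  these two $G\times\Gamma$-sets defines a class $\alpha$ in the ordinary stable
  cohomotopy of $BG\times B\Gamma$.

  By Bachmann's rigidity theorem \cite{BachmannRigid}, the $\ell$-completed
  \'etale localisation of $\SH(B_nG)$ is the category of $\ell$-complete
  hypersheaves of spectra on the small \'etale site. The localisation is
  symmetric monoidal and sends a finite \'etale scheme to the suspension spectrum
  of the sheaf it represents. So $\alpha$ pulls back to zero in the
  $\ell$-complete \'etale cohomotopy of every $B_nG$.

  Let $\mathbb S$ be the sphere spectrum and $F_i=\tau_{\le i}(\mathbb S/\ell^i)$.
  The complement of $E_nG$ in its affine space has codimension at least $n$, so
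  $H^s((E_nG)_{\bar k},\Z/\ell)=0$ for $0<s<2n-1$. By the Hochschild-Serre
  spectral sequence and the Postnikov tower of $F_i$, the map
  \[
    \operatorname*{colim}_\Gamma F_i^0(BG\times B\Gamma)\longrightarrow
    F_i^0((B_nG)_{\text{\'et}})
  \]
  is bijective for $n\gg i$. Pulling back along the loop $S^1\to B\Gamma$ given
  by $\gamma$, we find that $\alpha$ vanishes in $F_i^0(BG\times S^1)$. The
  groups $F_i^s(BG\times S^1)$ are finite, so there is no $\lim^1$ term, and
  $\alpha$ vanishes in the $\ell$-complete cohomotopy of $BG\times S^1$.

  By the Segal conjecture, proved by Carlsson \cite{Carlsson}, the last group is
  $(\pi_0^G\mathbb S\oplus\pi_1^G\mathbb S)\otimes\Z_\ell$. The equivariant
  Barratt-Priddy-Quillen theorem identifies $\pi_1^G\mathbb S$ with $K_1$ of the
  category of finite $G$-sets, that is, with
  \[
    \bigoplus_{H\subset G}\bigl((G/H)\wr\Sigma_\infty\bigr)^{\mathrm{ab}}
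    =\bigoplus_{H\subset G}(G/H\times\Z/2).
  \]
  The $G/H$-component of the automorphism $\gamma$ of $A(\bar k)$ is
  $\delta_{G/H}(A^H)$. This proves the lemma.
\end{proof}

By Lemmas~\ref{lem:field} and~\ref{lem:segal}, we obtain a homomorphism
$\delta_G\colon R_G(k)\to G$. Moreover, a class $x\in R_G(k)$ with
$\delta_{G/H}(\Phi^Hx)\ne1$ has nonzero image in $R(B_nG)$ for some $n$.

\begin{lemma}\label{lem:kummer}
  Let $q>1$ be a power of $\ell$ with $\mu_q\subset k$, and let $\psi$ be the
  tautological character of $\mu_q$. For $u\in k^\times$, put
  $\kappa(u)=\gamma(u^{1/q})/u^{1/q}$. Then
  $\delta_{\mu_q}\langle\psi,u\rangle=\kappa(u)^{-1}$.
\end{lemma}

\begin{proof}
  The maps $f_u(z)=(1-u)z+z^{q+1}$ form an $\A^1$-family of $\mu_q$-equivariant
  endomorphisms of $\PP^1$, so their trace does not depend on $u$. For $u\ne0$,
  the fixed scheme consists of $\infty$, $0$ and the torsor $Z_u=\{z^q=u\}$. The
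  values of $1-df_u$ there are $1$, $u$ and $-qu$. The tangent bundle is
  equivariantly trivial on $Z_u$, so Proposition~\ref{prop:fixed} gives
  \[
    \langle\psi,u\rangle+\langle-qu\rangle[Z_u]=1+\langle-q\rangle[Z_1].
  \]
  If $A$ has trivial action, then
  $\delta_{\mu_q}(A\times Z_u)=\kappa(u)^{\deg A}$. Hence
  $\delta_{\mu_q}(x[Z_u])=\kappa(u)$ for every $x\in\GW(k)$ of rank one. Now apply
  $\delta_{\mu_q}$ to the displayed equation.
\end{proof}

\begin{prop}\label{prop:fermat}
  Let $\ell$ be a prime, $r\ge1$ and $q=\ell^{r+1}$. Suppose that $\ell$ is not
  an $\ell^r$-th power in $k(\mu_q)$. Then there are a smooth $k$-variety $S$, a
  smooth, projective curve $\mathcal C$ over $S$, and finite \'etale $S$-schemes
  $\mathcal A,\mathcal A'$ such that in $R(S)$
  \[
    \chi(\mathcal C\sqcup\mathcal A)=\chi(\mathcal A'),\qquad
    \chi(\Sym^\ell(\mathcal C\sqcup\mathcal A))\ne\chi(\Sym^\ell\mathcal A').
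  \]
  The geometric fibres of $\mathcal C$ are Fermat curves of degree $q$.
\end{prop}

\begin{proof}
  Replace $k$ by $k(\mu_q)$, which is not formally real. By hypothesis, we can
  choose $\gamma$ moving an $\ell^r$-th root of $\ell$. This means that
  $\kappa(\ell)\notin\mu_\ell$.

  We first work equivariantly over $k$. Let $C$ be the curve $x^q+y^q=z^q$, with
  $G=\mu_q\times\mu_q$ scaling $x$ and $y$. Put
  \[
    H=\mu_\ell\times1\ \subset\ G_0=\mu_q\times1.
  \]
  The action is free on $U=\{xyz\ne0\}$, whose reduced complement $D$ is finite
  \'etale. The class $\chi^G(U)$ lifts to $e_U\in P_G(U)$. By
  Lemma~\ref{lem:field}, it is therefore $[A_1]-[A_2]$ for some free finite
  \'etale $G$-schemes $A_1,A_2$. So the $G$-schemes
  \[
    Y=C\sqcup A_2,\qquad Y'=D\sqcup A_1
  \]
  satisfy $\chi^G(Y)=\chi^G(Y')$ and $Y^H=Y'^H$. Their symmetric powers are
  smooth and projective. Put
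  \[
    w=\chi^G(\Sym^\ell Y)-\chi^G(\Sym^\ell Y')\in R_G(k).
  \]

  An $H$-invariant effective zero-cycle of degree $\ell$ is either supported on
  the fixed locus or a single free orbit. Thus $(\Sym^\ell Y)^H$ is stratified by
  $\Sym^\ell(Y^H)$ and $(Y\smallsetminus Y^H)/H$, and likewise for $Y'$. This
  gives
  \[
    \Phi^Hw=\chi^{G/H}(U/H)-[A_1/H]+[A_2/H].
  \]
  The curve $U/H$ is dualisable, being the complement of a finite \'etale scheme
  in the smooth curve $C/H$. Apply Lemma~\ref{lem:quotient}(2), and use
  Lemma~\ref{lem:field} to remove the weight $\tau$. We get
  \[
    \delta_{G/H}\chi^{G/H}(U/H)=\prod_{h\in H}\delta_G\tr^G(h|U)\pmod H.
  \]
  The factor with $h=1$ is $\delta_{G/H}([A_1/H]-[A_2/H])$, so it cancels in
  $\delta_{G/H}(\Phi^Hw)$.

  Let $h=(\zeta,1)\ne1$. Its fixed scheme on $C$ is $\{x=0\}\cong G/G_0$, the
  orbit of $[0:1:1]$. The group $G_0$ acts on the tangent line at this point by
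  $\psi$. Proposition~\ref{prop:fixed}, applied to $C$ and to $D$, yields
  \[
    \tr^G(h|U)=\ind_{G_0}^G\bigl(\langle\psi,1-\zeta\rangle-1\bigr).
  \]
  By Lemma~\ref{lem:kummer}, we conclude that in $G_0/H=\mu_q/\mu_\ell$
  \[
    \delta_{G/H}(\Phi^Hw)=\prod_{1\ne\zeta\in\mu_\ell}\kappa(1-\zeta)^{-1}
    =\kappa(\ell)^{-1}\ne1.
  \]

  Hence $w$ has nonzero image in $R(S)$ for some $S=B_nG$. Let $\mathcal C$,
  $\mathcal A$ and $\mathcal A'$ be the twists of $C$, $A_2$ and $Y'$ by the
  torsor $E_nG\to S$. Twisting commutes with symmetric powers, and the map
  $R_G(k)\to R(S)$ sends the Euler characteristic of a smooth, projective
  $G$-scheme to that of its twist. Both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
  We start with (1). Assume (a), and let $m$ be a power of $\ell$. By
  Proposition~\ref{prop:linear}, some $\ell^r$ kills $\theta_m$. Writing
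  $\ell=u^{\ell^r}$ with $u\in k_0$, we get $c_m(X/S)=\ell^r\theta_m(u)=0$. The
  other $c_m(X/S)$ vanish by the same proposition, so (b) follows from
  Theorem~\ref{thm:main}. Clearly (b) implies (c). Both sides of the formula are
  multiplicative under disjoint unions, so (c) excludes the conclusion of
  Proposition~\ref{prop:fermat}. Hence (c) implies (a).

  For (2), put $K=\Q(\mu_{2^\infty})$. This field contains $\sqrt2$, but not
  $\sqrt[4]2$, since it is abelian over $\Q$. By Kummer theory, the degree of
  $2^{1/2^r}$ over $K$ is unbounded as $r$ grows. On the other hand,
  $k(\mu_{2^\infty})$ is finitely generated over $K$, so the algebraic closure of
  $K$ in it is finite over $K$. Thus Proposition~\ref{prop:fermat} applies with
  $\ell=2$ and $r$ large.
\end{proof}

\begin{rem}
  For $k=\Q$ one can take $r=1$, because $2$ is not a square in $\Q(i)$. The
  counterexample is then a family of plane quartics. If $k$ lacks some roots of
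  unity, Proposition~\ref{prop:fermat} still gives a necessary condition for (b).
  We do not know whether that condition is sufficient.
\end{rem}

{\small
\begin{thebibliography}{99}

\bibitem{BachmannRigid} T.~Bachmann. Rigidity in \'etale motivic stable homotopy
theory. \emph{Algebr. Geom. Topol.} 21, 2021.

\bibitem{BachmannMackey} T.~Bachmann. Motivic spectral Mackey functors.
arXiv:2205.13926.

\bibitem{BH} T.~Bachmann and M.~Hoyois. Norms in motivic homotopy theory.
\emph{Ast\'erisque} 425, 2021.

\bibitem{BM} D.~Bejleri and S.~McKean. Symmetric powers of null motivic Euler
characteristic. arXiv:2406.19506.

\bibitem{Broering} L.~F. Br\"oring. $\A^1$-Euler characteristic of low symmetric
powers and split toric varieties. Preprint.

\bibitem{BV} L.~F. Br\"oring and A.~M. Viergever. Quadratic Euler characteristic
of symmetric powers of curves. arXiv:2404.16378.

\bibitem{Carlsson} G.~Carlsson. Equivariant stable homotopy and Segal's Burnside
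ring conjecture. \emph{Ann. of Math.} 120, 1984.

\bibitem{CD} D.-C. Cisinski and F.~D\'eglise. \emph{Triangulated Categories of
Mixed Motives}. Springer, 2019.

\bibitem{DJK} F.~D\'eglise, F.~Jin and A.~A. Khan. Fundamental classes in motivic
homotopy theory. \emph{J. Eur. Math. Soc.} 23, 2021.

\bibitem{Dold} A.~Dold. Fixed point indices of iterated maps. \emph{Invent.
Math.} 74, 1983.

\bibitem{GP} G.~Garkusha and I.~Panin. Framed motives of algebraic varieties
(after V.~Voevodsky). \emph{J. Amer. Math. Soc.} 34, 2021.

\bibitem{GH} D.~Gepner and J.~Heller. The tom Dieck splitting theorem in
equivariant motivic homotopy theory. \emph{J. Inst. Math. Jussieu} 22, 2023.
arXiv:1910.11485.

\bibitem{GPS} M.~Groth, K.~Ponto and M.~Shulman. The additivity of traces in
monoidal derivators. \emph{J. K-Theory} 14, 2014.

\bibitem{HoyoisTrace} M.~Hoyois. A quadratic refinement of the
Grothendieck-Lefschetz-Verdier trace formula. \emph{Algebr. Geom. Topol.} 14,
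2014.

\bibitem{HoyoisSix} M.~Hoyois. The six operations in equivariant motivic homotopy
theory. \emph{Adv. Math.} 305, 2017.

\bibitem{KR} A.~A. Khan and C.~Ravi. Generalized cohomology theories for
algebraic stacks. arXiv:2106.15001.

\bibitem{LR} M.~Levine and A.~Raksit. Motivic Gau\ss-Bonnet formulas.
\emph{Algebra Number Theory} 14, 2020.

\bibitem{MP} C.~Malkiewich and K.~Ponto. Periodic points and topological
restriction homology. arXiv:1811.12871.

\bibitem{Morel} F.~Morel. \emph{$\A^1$-Algebraic Topology over a Field}. Lecture
Notes in Math. 2052, Springer, 2012.

\bibitem{PP} J.~Pajwani and A.~P\'al. Power structures on the Grothendieck-Witt
ring and the motivic Euler characteristic. \emph{Ann. K-Theory} 10, 2025.
arXiv:2309.03366.

\bibitem{PRV} J.~Pajwani, H.~Rohrbach and A.~M. Viergever. Compactly supported
$\A^1$-Euler characteristics of symmetric powers of cellular varieties.
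arXiv:2404.08486.

\bibitem{Pal} A.~P\'al. Motivic Euler characteristics, intersection cohomology,
and power structures. arXiv:2612.50669.

\bibitem{Segal} G.~Segal. Operations in stable homotopy theory. In \emph{New
Developments in Topology}, London Math. Soc. Lecture Note Ser. 11, 1974.

\bibitem{Tate} J.~Tate. Relations between $K_2$ and Galois cohomology.
\emph{Invent. Math.} 36, 1976.

\bibitem{VW} R.~Vakil and M.~M. Wood. Discriminants in the Grothendieck ring.
\emph{Duke Math. J.} 164, 2015.

\end{thebibliography}}

\end{document}
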